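\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,lmodern}
\usepackage[shortlabels]{enumitem}
\setlist{font=\normalfont\upshape}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmpl}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{CSprobl}{First Cuadra--Simson Problem}
\def\A{\mathcal A}\def\B{\mathcal B}\def\C{\mathcal C}\def\D{\mathcal D}
\def\G{\mathcal G}\def\T{\mathcal T}\def\X{\mathcal X}\def\Y{\mathcal Y}
\def\Z{\mathbb Z}\def\op{\mathrm{op}}\def\Ab{\mathrm{Ab}}
\def\rMod{\mathrm{Mod}\text{-}}
\def\ABfour{\mathrm{AB}\text{-}4^\ast}\def\ABsix{\mathrm{AB}\text{-}6}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
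\DeclareMathOperator{\Tor}{Tor}\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\coker}{Coker}

\title[Grothendieck categories with a flat generator]
{Grothendieck categories with a flat generator:\\ duality, classification and compact generation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18E10, 18E35, 18G80, 16D40, 16D90}
\keywords{Grothendieck category, flat generator, trace ideal, s-unital ring, compactly generated derived category}

\begin{document}

\begin{abstract}
In 2007, Cuadra and Simson asked for a description of the locally finitely presented Grothendieck categories with enough flat objects, and whether these have enough projectives. The second question is known to have a negative answer. We solve the first, and find the missing projectives in the dual category: the categories in question are exactly the duals of the $\ABsix$ Grothendieck categories with a projective generator. Equivalently, they are the categories of unitary modules over right s-unital rings. We also show that their derived categories are always compactly generated. This fails, even for locally finite categories, once products are allowed to have homological dimension one. As applications, we answer the question on projectives affirmatively for tensor categories generated by rigid objects, and we show that a recent criterion for the Telescope Conjecture does not extend to torsion pairs.
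\end{abstract}

\maketitle

\section*{Introduction}

This paper determines the locally finitely presented Grothendieck categories with enough flat objects, and explains what takes the place of projective objects in them. An object is \emph{flat} when every epimorphism onto it is a direct limit of retractions. Flat modules are direct limits of projective ones, so one expects a category with a flat generator to be close to a module category. The question is how close.

Cuadra and Simson \cite[Open Problems~2.9]{CS} posed three problems in this direction. The second concerns the existence of flat covers and was settled by Rump \cite{Rump}. The third asks whether such a category has enough projectives, and Martini, Parra, Saor\'\i n and Virili \cite{MPSV} recently answered it in the negative. Our subject is the remaining one.

\begin{CSprobl}
Characterize the locally finitely presented Grothendieck categories that have enough flat objects.
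\end{CSprobl}

It is proved in \cite{MPSV} that, for these categories, having enough flats amounts to having exact products. By a theorem of Roos \cite{R65}, they are therefore among the quotients $\G_I$ of a module category by the modules annihilated by an idempotent ideal $I$. Section~7 of \cite{MPSV} gives a criterion on $I$ for $\G_I$ to be locally finitely presented, and offers it as a first approach to the problem. Since then, Kanda \cite{Ka26} has shown that finitely generated projectives need not generate even when there is a noetherian generator, and Levy, Liang and Sosnilo \cite{LLS} have studied flat generation in dualizable additive categories.

Our first result is a structure theorem. For a Grothendieck category $\G$, let $\G^\vee$ be the category of colimit-preserving additive functors $\G\to\Ab$; the dual of the category of right modules over a ring is the category of left modules. A ring $J$, not necessarily unital, is \emph{right s-unital} \cite{Tom} if for any $x_1,\dots,x_n\in J$ there is $e\in J$ with $x_ie=x_i$ for all $i$. The element $e$ is not required to be idempotent. A right $J$-module $M$ is \emph{unitary} if $MJ=M$.

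\begin{thmA}
The following assertions are equivalent for a Grothendieck category $\G$:
\begin{enumerate}[(a)]
\item $\G$ is locally finitely presented and has enough flat objects;
\item $\G$ is locally finitely generated and has exact products;
\item $\G\cong\mathcal H^\vee$, for an $\ABsix$ Grothendieck category $\mathcal H$ with a projective generator;
\item $\G$ is equivalent to the category of unitary right modules over a right s-unital ring.
\end{enumerate}
In that case $\mathcal H\cong\G^\vee$. Moreover, $\G$ has enough projectives if, and only if, $\G^\vee$ is locally finitely generated, and this happens if, and only if, the ring in \textup{(d)} can be chosen s-unital on both sides.
\end{thmA}

So the projective generator that Cuadra and Simson were looking for always exists, but on the other side, and their third problem is a question of left-right symmetry. Assertion~(d) also says that one of the two constructions used in \cite[Theorem~5.14]{MPSV} to look for counterexamples, the one with a pure ideal, produces \emph{all} the categories under study.

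One motivation recorded in \cite{MPSV} is the expectation that a flat generator should support much the same homological algebra as projective generators do. Our second result confirms this for the derived category, in a sharp form.

\begin{thmB}
\begin{enumerate}[(i)]
\item If $\G$ satisfies the conditions of Theorem~A, then $\D(\G)$ and $\D(\G^\vee)$ are compactly generated. The standard t-structure of $\D(\G)$ is generated by compact objects whose cohomology lies in degrees $-1$ and $0$.
\item There is a locally finite Grothendieck category in which the derived functors $R^i\prod$ of products vanish for $i\geq2$, and whose derived category has no nonzero compact object.
\end{enumerate}
\end{thmB}

Part (i) applies to categories without a single nonzero projective object, and also to categories that are not locally finitely generated (Example~\ref{ex.words}). It follows from an exact criterion for the compact generation of $\D(\G_I)$, valid for every idempotent ideal (Theorem~\ref{thm.criterion}). Locally finite categories whose derived category has no nonzero compact object were found by Hall, Neeman and Rydh \cite{HNR}; the point of (ii) is the bound on products.

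We give two applications. First, the third Cuadra--Simson problem has an affirmative answer for every monoidal Grothendieck category that has a finitely presented unit and is generated by rigid objects (Theorem~\ref{thm.tensor}). Secondly, \cite[Theorem~8.4]{MPSV} says that a t-structure with definable co-aisle is compactly generated exactly when an associated category $\G_{I_{\mathbf t}}$ is locally finitely presented, and \cite[Remark~8.2]{MPSV} leaves the case of torsion pairs open. We show that the statement is false in that generality (Theorem~\ref{thm.torsionpair}).

The proofs are short, and we want to be clear about what they inherit. The description of trace ideals in Proposition~\ref{prop.trace} is due, for rings, to Whitehead \cite{W} and to Herbera and P\v r\'\i hoda \cite{HP}. The duality in Theorem~A starts from the observation that their condition is the mirror image of the one in \cite[Theorem~7.8]{MPSV}. The duals of the categories $\G_I$ are known (see \cite{Ka24,St}), and so is the equivalence attached to a Morita context \cite{Mu}. Inverting matrices by killing two-term complexes is the method of Neeman and Ranicki \cite{NR}. We do not address the existence of projective generators in the locally noetherian case, raised in \cite[Problem~1.3]{Ka26}.

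The paper is organized as follows. Section~1 collects the facts that we quote, and Section~2 treats trace ideals. The duality is proved in Section~3 and the classification by rings in Section~4; together they give Theorem~A. Section~5 contains the proof of Theorem~B, and Sections~6 and~7 the two applications.

\section{Preliminaries}

Unless otherwise stated, $\A$ is a small additive category and $I$ is an idempotent ideal of $\A$. A unital ring $R$ is identified with its category of free right modules of finite rank. Then morphisms are matrices, and an ideal of $R$ is identified with the set of matrices with entries in it.

We write $\rMod\A$ for the category of additive functors $\A^\op\to\Ab$, and $H_a=\A(-,a)$. Left $\A$-modules are right $\A^\op$-modules. Given $M\in\rMod\A$, $m\in M(b)$ and $\alpha\colon a\to b$, we put $m\alpha=M(\alpha)(m)$. The \emph{trace} of a class $\mathcal S$ of modules is the ideal generated by the morphisms $a\to b$ for which $H_a\to H_b$ factors through a member of $\mathcal S$.

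We keep the notation of \cite{MPSV}:
\[
\T_I=\{M\mid MI=0\},\qquad \C_I=\{M\mid MI=M\},\qquad \G_I=(\rMod\A)/\T_I,
\]
and $\X_I$ consists of the modules $X$ with $\Hom(X,T)=0=\Ext^1(X,T)$ for all $T\in\T_I$. The quotient functor $q\colon\rMod\A\to\G_I$ is exact and has a fully faithful right adjoint $j_*$. Exactness of products is the condition $\ABfour$. Grothendieck's distributivity condition $\ABsix$ will enter only through assertion~(iv) below.

\begin{prop}\label{prop.known}
The following assertions hold.
\begin{enumerate}[(i)]
\item The functor $q$ has a fully faithful left adjoint with image $\X_I$, so that $\X_I\cong\G_I$. A module $X$ lies in $\X_I$ if, and only if, multiplication $X\otimes_\A I\to X$ is an isomorphism. In particular, $\X_I\subseteq\C_I$.
\item A class $\mathcal S\subseteq\X_I$ generates $\X_I$ if, and only if, its trace is $I$. The finitely presented objects of $\X_I$ are the finitely presented modules in $\X_I$, and its projective objects are the projective modules in $\C_I$.
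\item $\G_I$ has enough flat objects. It has enough projectives if, and only if, $I$ is the trace of a projective right $\A$-module.
\item A Grothendieck category is $\ABfour$ and $\ABsix$ if, and only if, it is equivalent to some $\G_I$. In that case $\A$ can be taken to be a ring. Locally finitely generated Grothendieck categories are $\ABsix$.
\item A locally finitely presented Grothendieck category has enough flat objects if, and only if, it is $\ABfour$.
\end{enumerate}
\end{prop}
\begin{proof}
See \cite[Propositions~4.2 and~4.4]{MPSV} for (i), \cite[Proposition~5.5 and Lemma~5.6]{MPSV} for (ii), \cite[Theorem~5.7]{MPSV} for (iii), and \cite[Corollary~5.9]{MPSV} for (v). Assertion~(iv) is due to Roos \cite{R65}; see \cite[Remark~5.1 and Proposition~5.2]{MPSV}.
\end{proof}

Note that a Grothendieck category with a projective generator $P$ is $\ABfour$, since $\Hom(P,-)$ is exact, faithful and preserves products.

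\section{Fixed morphisms and trace ideals}

\begin{defn}
A morphism $\beta\colon b\to c$ of $\A$ is \emph{right fixed} if $\beta=\beta\eta$ for some $\eta\in I(b,b)$. A morphism $\gamma\colon a\to b$ is \emph{left fixed} if $\gamma=\eta\gamma$ for some $\eta\in I(b,b)$. We put
\[
I_r=\{\beta\gamma\mid\beta\text{ is right fixed}\},\qquad
I_\ell=\{\delta\gamma\mid\gamma\text{ is left fixed}\}.
\]
\end{defn}

If $\beta$ is right fixed, so is every $\delta\beta$. If $\beta_i\colon b_i\to c$ is right fixed by $\eta_i$ for $i=1,2$, then $(\beta_1,\beta_2)\colon b_1\oplus b_2\to c$ is right fixed by $\eta_1\oplus\eta_2$. Hence $I_r$ is an ideal contained in $I$, and dually so is $I_\ell$. Passing to $\A^\op$ interchanges the two.

For rings, the next result is contained in \cite{W} and \cite[Section~2]{HP}. We include the argument because we need it for additive categories.

\begin{prop}\label{prop.trace}
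The trace of any projective module in $\C_I$ is contained in $I_\ell$. The ideal $I$ is the trace of a projective right $\A$-module if, and only if, $I=I_\ell$.
\end{prop}
\begin{proof}
Let $P=PI$ be projective, so that its trace lies in $I$, and let $x\colon H_a\to P$. Since $P$ is a summand of a coproduct of representable modules, there are $u\colon P\to H_c$ and $v\colon H_c\to P$ with $vux=x$. Then $uv\in I(c,c)$ fixes $ux$ on the left. For any $\varphi\colon P\to H_b$ we get $\varphi x=(\varphi v)(ux)\in I_\ell$. This proves the first claim. It also proves the ``only if'' part of the second, because a projective module with trace $I$ lies in $\C_I$.

Suppose that $I=I_\ell$, and let $\alpha\in I(c_0,b)$. Write $\alpha=\delta_0\gamma_0$, with $\gamma_0\colon c_0\to c_1$ left fixed by $\eta_1\in I(c_1,c_1)$. Recursively, write $\eta_n=\delta_n\gamma_n$, with $\gamma_n\colon c_n\to c_{n+1}$ left fixed by $\eta_{n+1}\in I(c_{n+1},c_{n+1})$. Then
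\begin{equation}\label{eq.ML}
\gamma_{n-1}=\delta_n\gamma_n\gamma_{n-1}\qquad(n\geq1).
\end{equation}
Let $P_\alpha$ be the direct limit of the $H_{c_n}$ along the $\gamma_n$. It lies in $\C_I$, since all $\gamma_n$ belong to $I$.

For a module $M$, put $M_n=M(c_{n+1})\gamma_n\subseteq M(c_n)$. By \eqref{eq.ML}, we have $M_n\gamma_{n-1}=M_{n-1}$. Thus the inverse system $(M(c_n))_n$ is Mittag-Leffler, and every element of $M_0$ comes from its limit. The first fact gives $\Ext^1(P_\alpha,M)\cong\varprojlim^1M(c_n)=0$, so $P_\alpha$ is projective. The second, applied to $M=H_b$ and $\alpha=\delta_0\gamma_0\in M_0$, shows that $\alpha$ factors through $P_\alpha$. Therefore $I$ is the trace of $\bigoplus_\alpha P_\alpha$.
\end{proof}

\section{Finite presentability is dual to the existence of projectives}

We denote by $I^\op$ the ideal $I$ regarded in $\A^\op$. Thus $\G_{I^\op}$ is a quotient of the category of left $\A$-modules. The following is known for rings (see \cite{Ka24,St}).

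\begin{lem}\label{lem.dual}
There is an equivalence $(\G_I)^\vee\cong\G_{I^\op}$. In particular, $(\G_I)^{\vee\vee}\cong\G_I$.
\end{lem}
\begin{proof}
Since $j_*$ is fully faithful, composition with $q$ identifies $(\G_I)^\vee$ with the category of colimit-preserving functors $\rMod\A\to\Ab$ that invert all morphisms with kernel and cokernel in $\T_I$. The colimit-preserving functors are the $-\otimes_\A N$, for $N$ a left module.

If $-\otimes_\A N$ inverts those morphisms, then it inverts each inclusion $H_aI\subseteq H_a$, so $I\otimes_\A N\to N$ is an isomorphism. Conversely, assume that it is an isomorphism. Then $T\otimes_\A N=0=\Tor_1(T,N)$ for $T=H_a/H_aI$. Every $T\in\T_I$ is a quotient of a coproduct of these modules, with kernel in $\T_I$, so the same equalities hold for all $T\in\T_I$. Hence $-\otimes_\A N$ inverts the epimorphisms with kernel in $\T_I$ and the monomorphisms with cokernel in $\T_I$. By Proposition~\ref{prop.known}\,(i), we conclude that $(\G_I)^\vee\cong\X_{I^\op}\cong\G_{I^\op}$.
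\end{proof}

\begin{thm}\label{thm.duality}
The following assertions are equivalent:
\begin{enumerate}[(a)]
\item $\G_I$ is locally finitely presented;
\item $\G_I$ is locally finitely generated;
\item $I=I_r$;
\item $I$ is the trace of a projective \emph{left} $\A$-module;
\item $(\G_I)^\vee$ has enough projectives.
\end{enumerate}
\end{thm}
\begin{proof}
``(a)$\Rightarrow$(b)'' is clear.

\smallskip\noindent``(b)$\Rightarrow$(c)'' Let $X\in\X_I$ be such that $qX$ is finitely generated. As $X$ is the direct union of its finitely generated submodules, $qL=qX$ for one of them. Then $X/L\in\T_I\cap\C_I=0$, so $X$ is generated by a single element $x\in X(b)$. From $X=XI$ we get $x=x\eta$, for some $\eta\in I(b,b)$. For any $\varphi\colon X\to H_c$, the morphism $\beta=\varphi(x)$ is right fixed by $\eta$ and generates the image of $\varphi$. So the trace of $X$ lies in $I_r$. Since these $X$ generate $\X_I$, Proposition~\ref{prop.known}\,(ii) gives $I=I_r$.

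\smallskip\noindent``(c)$\Rightarrow$(a)'' This is \cite[Theorem~7.8]{MPSV}, and we recall the reason. For $\eta\in I(b,b)$, let $N_\eta=\coker(1-\eta\colon H_b\to H_b)$. Since $1-\eta$ acts as the identity on $T(b)$ for all $T\in\T_I$, the finitely presented module $N_\eta$ lies in $\X_I$. A morphism that is right fixed by $\eta$ factors through $N_\eta$. So the trace of the $N_\eta$ is $I$, and Proposition~\ref{prop.known}\,(ii) applies.

\smallskip\noindent``(c)$\Leftrightarrow$(d)'' is Proposition~\ref{prop.trace} for $\A^\op$.

\smallskip\noindent``(d)$\Leftrightarrow$(e)'' follows from Lemma~\ref{lem.dual} and Proposition~\ref{prop.known}\,(iii).
\end{proof}

\begin{cor}\label{cor.bijection}
The assignment $\G\mapsto\G^\vee$ gives mutually inverse bijections, up to equivalence, between:
\begin{enumerate}[(1)]
\item the locally finitely presented Grothendieck categories with enough flat objects;
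\item the $\ABsix$ Grothendieck categories with a projective generator.
\end{enumerate}
The categories in \textup{(1)} are precisely the locally finitely generated $\ABfour$ ones. Such a category has enough projectives if, and only if, its dual is locally finitely generated.
\end{cor}
\begin{proof}
By Proposition~\ref{prop.known}\,(iv) and~(v), every category mentioned is equivalent to some $\G_I$, and every $\G_I$ is $\ABfour$, $\ABsix$ and has enough flats. Now apply Lemma~\ref{lem.dual}, and Theorem~\ref{thm.duality} to both $I$ and $I^\op$.
\end{proof}

\section{The classification by s-unital rings}

For a ring $J=J^2$, not necessarily unital, let $J^1=\Z\oplus J$ be its unitalization. We write $\G_J$ for the category associated with the ideal $J$ of $J^1$.

\begin{lem}\label{lem.sunital}
If $J$ is right s-unital, then $\G_J$ is locally finitely presented and equivalent to the category of unitary right $J$-modules. If $J$ is left s-unital, then $\G_J$ has enough projectives.
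\end{lem}
\begin{proof}
Let $J$ be right s-unital. Every matrix over $J$ is right fixed by a scalar matrix, so Theorem~\ref{thm.duality} applies. For any module $M$, the map $M\otimes_{J^1}J\to M$ is injective, since
\[
\textstyle\sum m_i\otimes x_i=\sum m_i\otimes x_ie=(\sum m_ix_i)\otimes e
\]
for a suitable $e\in J$. Hence $\X_J=\C_J$, and this is the category of unitary modules. If $J$ is left s-unital, then $J=J_\ell$, and we use Propositions~\ref{prop.trace} and~\ref{prop.known}\,(iii).
\end{proof}

To prove the converse we change the ring by a Morita context. The next lemma is a special case of \cite{Mu}.

\begin{lem}\label{lem.context}
Let $I$ be an idempotent ideal of a unital ring $R$. Let $P=PI$ be a right and $Q=IQ$ a left $R$-module, and let $\langle-,-\rangle\colon Q\otimes_\Z P\to R$ be a bimodule morphism with image $I$. Endow $J=P\otimes_RQ$ with the product
\[
(p\otimes y)(p'\otimes y')=p\langle y,p'\rangle\otimes y'.
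\]
Then $J=J^2$ and $\G_J\cong\G_I$.
\end{lem}
\begin{proof}
The ring $J$ acts on $P$ and $Q$ by $(p\otimes y)p'=p\langle y,p'\rangle$ and $y'(p\otimes y)=\langle y',p\rangle y$. We have $JP=PI=P$ and $QJ=IQ=Q$, and hence $J^2=J$. Consider the ring and the ideal
\[
\Lambda=\begin{pmatrix}R&Q\\P&J^1\end{pmatrix},\qquad
L=\begin{pmatrix}I&Q\\P&J\end{pmatrix}.
\]
The above equalities show that $L=\Lambda I\Lambda=\Lambda J\Lambda$. Let $\epsilon=\mathrm{diag}(1,0)$. The functor $M\mapsto M\epsilon$, from $\rMod\Lambda$ to $\rMod R$, is exact and has a fully faithful right adjoint. So the same is true of its composite with $\rMod R\to\G_I$. The kernel of this composite is $\{M\mid M\epsilon I=0\}=\T_L$, and therefore $\G_L\cong\G_I$. Using $1-\epsilon$, we get $\G_L\cong\G_J$ in the same way.
\end{proof}

\begin{thm}\label{thm.classification}
Let $\G$ be a Grothendieck category.
\begin{enumerate}[(i)]
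\item $\G$ is locally finitely presented with enough flat objects if, and only if, $\G\cong\G_J$ for a right s-unital ring $J$.
\item $\G$ is $\ABsix$ with a projective generator if, and only if, $\G\cong\G_J$ for a left s-unital ring $J$.
\item $\G$ is locally finitely presented with a projective generator if, and only if, $\G\cong\G_J$ for a ring $J$ that is both left and right s-unital.
\end{enumerate}
\end{thm}
\begin{proof}
The ``if'' parts follow from Lemma~\ref{lem.sunital} and Proposition~\ref{prop.known}. For the ``only if'' parts we may assume that $\G=\G_I$, with $I$ an idempotent ideal of a unital ring $R$.

We first make an observation. Let $Q$ be a projective left $R$-module with trace $I$, and put $Q^\dagger=\Hom_R(Q,R)I$. This right module lies in $\C_I$, and evaluation $Q\otimes_\Z Q^\dagger\to R$ has image $I^2=I$. Moreover, for any finite subset $F\subseteq Q$, there are finitely many $\varphi_i\in Q^\dagger$ and $y_i\in Q$ such that
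\begin{equation}\label{eq.basis}
\textstyle y=\sum_i\varphi_i(y)y_i\qquad\text{for all }y\in F.
\end{equation}
Indeed, a dual basis gives such a formula with $\varphi_i\in\Hom_R(Q,R)$. As $Q=IQ$, we may write $y_i=\sum_jr_{ij}y_{ij}$ with $r_{ij}\in I$, and use the pairs $(\varphi_ir_{ij},y_{ij})$ instead. The symmetric statements hold for a projective right module $P$ with trace $I$ and for $P^\dagger=I\Hom_R(P,R)$.

\smallskip\noindent(i) By Theorem~\ref{thm.duality}, there is a projective left module $Q$ with trace $I$. Lemma~\ref{lem.context} gives $\G\cong\G_J$ for $J=Q^\dagger\otimes_RQ$. By \eqref{eq.basis}, the element $e=\sum\varphi_i\otimes y_i$ satisfies $(\varphi\otimes y)e=\varphi\otimes y$ for all $y\in F$ and $\varphi\in Q^\dagger$. Thus $J$ is right s-unital.

\smallskip\noindent(ii) There is a projective right module $P$ with trace $I$, and the symmetric argument applies to $J=P\otimes_RP^\dagger$.

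\smallskip\noindent(iii) Now there are a projective right module $P_0$ and a projective left module $Q_0$, both with trace $I$. Every module in $\C_I$ is generated by $I$, and hence by $P_0$; likewise on the left. So we can choose recursively nonempty direct sums $P_{n+1}$ of copies of $P_0$, and $Q_{n+1}$ of copies of $Q_0$, with epimorphisms
\[
P_{n+1}\twoheadrightarrow Q_n^\dagger,\qquad Q_{n+1}\twoheadrightarrow P_n^\dagger.
\]
Put $P=\bigoplus_nP_n$ and $Q=\bigoplus_nQ_n$. Use these epimorphisms to pair $Q_n$ with $P_{n+1}$ and $Q_{n+1}$ with $P_n$, and let $\langle Q_m,P_n\rangle=0$ when $|m-n|\neq1$. The resulting pairing has image $I$. Hence $\G\cong\G_J$ for $J=P\otimes_RQ$.

We claim that, for any finite $F\subseteq\bigoplus_{m\leq n}Q_m$, there is $e''\in J$ with $ye''=y$ for all $y\in F$. We use induction on $n$, the case $n=-1$ being trivial. By \eqref{eq.basis}, some $e\in P_{n+1}\otimes_RQ_n$ fixes the $n$-th components of all elements of $F$. It annihilates $Q_m$ for $m<n$. So $y-ye\in\bigoplus_{m<n}Q_m$ for $y\in F$, and by induction some $e'\in J$ fixes all these differences. For $e''=e+e'-ee'$ we get
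\[
ye''=ye+(y-ye)e'=y,
\]
as claimed. It follows that $J$ is right s-unital. The construction is symmetric in $P$ and $Q$, so $J$ is also left s-unital.
\end{proof}

\begin{proof}[Proof of Theorem~A]
Combine Corollary~\ref{cor.bijection}, Lemma~\ref{lem.sunital} and Theorem~\ref{thm.classification}\,(i) and~(iii).
\end{proof}

The first counterexample to the third Cuadra--Simson problem uses nearly simple uniserial domains \cite[Proposition~5.15]{MPSV}. The classification suggests a more elementary one.

\begin{exmpl}\label{ex.words}
Let $k$ be a field, and let $J$ be the semigroup algebra over $k$ of the semigroup with generators $x_0,x_1,\dots$ and relations
\[
x_nx_m=x_n\qquad(n<m).
\]
The rewriting rules $x_nx_m\to x_n$ are confluent, so the nonempty words with non-increasing indices form a basis of $J$. Each word is fixed on the right by $x_m$ for all large $m$. Hence $J$ is right s-unital.

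A basis word is determined by the sequence $(d_0,d_1,\dots)$, where $d_i$ is the number of occurrences of $x_i$. Order the words lexicographically by these sequences. Left multiplication by $x_n$ preserves $d_0,\dots,d_{n-1}$ and increases $d_n$, so it makes every word strictly larger. If $\gamma\neq0$ and $\eta$ are matrices over $J$, the least word occurring in $\gamma$ cannot occur in $\eta\gamma$. Thus $J_\ell=0$.

By Propositions~\ref{prop.known}\,(ii) and~\ref{prop.trace}, the nonzero category $\G_J$ has no nonzero projective object, although it is locally finitely presented with enough flats. Its dual has a projective generator and is not locally finitely generated.
\end{exmpl}

\section{Compact generation of the derived category}

\subsection{A criterion for arbitrary idempotent ideals}
Write $\D(\A)$ for the derived category of $\rMod\A$. For $\eta\in I(b,b)$, let $C_\eta$ be the complex
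\[
H_b\xrightarrow{\ 1-\eta\ }H_b
\]
in degrees $-1$ and $0$. For each $M\in\D(\A)$ there is an exact sequence
\begin{multline}\label{eq.les}
H^{n-1}(M)(b)\xrightarrow{1-\eta}H^{n-1}(M)(b)\longrightarrow\Hom(C_\eta,M[n])\\
\longrightarrow H^n(M)(b)\xrightarrow{1-\eta}H^n(M)(b).
\end{multline}
We call a module $M$ \emph{$I$-local} if $1-\eta$ acts bijectively on $M(b)$, for all $b$ and all $\eta\in I(b,b)$. The modules in $\T_I$ are $I$-local.

\begin{lem}\label{lem.compact}
The functor $q\colon\D(\A)\to\D(\G_I)$ is essentially surjective, and induces isomorphisms $\Hom(C_\eta,M)\cong\Hom(qC_\eta,qM)$. The objects $qC_\eta$ are compact.
\end{lem}
\begin{proof}
Complexes over a Grothendieck category have K-injective resolutions with injective terms \cite{Se}, and $j_*$ preserves K-injectivity. So $q$ has a right adjoint $\mathbf Rj_*$ with $q\,\mathbf Rj_*\cong1$. In particular, $q$ is essentially surjective. The cone of the unit $M\to\mathbf Rj_*qM$ has cohomology in $\T_I$. By \eqref{eq.les}, it receives no nonzero morphism from any shift of $C_\eta$, and this gives the isomorphisms. The last claim follows, since $C_\eta$ is compact and $q$ preserves coproducts.
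\end{proof}

\begin{thm}\label{thm.criterion}
The following assertions are equivalent:
\begin{enumerate}[(a)]
\item $\D(\G_I)$ is compactly generated;
\item every $I$-local module lies in $\T_I$;
\item the shifts of the $qC_\eta$ are compact generators of $\D(\G_I)$.
\end{enumerate}
\end{thm}
\begin{proof}
``(b)$\Rightarrow$(c)'' If $qM$ is right orthogonal to all shifts of all $qC_\eta$, then each $H^n(M)$ is $I$-local, by Lemma~\ref{lem.compact} and \eqref{eq.les}. Hence $qM=0$.

\smallskip\noindent``(c)$\Rightarrow$(a)'' is clear.

\smallskip\noindent``(a)$\Rightarrow$(b)'' Products in $\rMod\A$ and in $\G_I$ are exact and are preserved by $q$. So $q\colon\D(\A)\to\D(\G_I)$ preserves products, and it has a left adjoint $L$ by Brown representability for the dual of the compactly generated category $\D(\A)$ \cite{Kr02}. Let $K\in\D(\G_I)$ be compact. Since $q$ preserves coproducts, $LK$ is compact, and we represent it by a bounded complex $C$ of finitely generated projective modules.

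The complex $C/CI$ is killed by $q$, so $\Hom_{\D(\A)}(C,C/CI)=0$. Hence the projection $C\to C/CI$ is null-homotopic. Lifting a null-homotopy to maps $h\colon C^i\to C^{i-1}$, we obtain
\[
dh+hd=1-\eta,
\]
where $\eta$ is a chain endomorphism of $C$ with image in $CI$.

Let $M$ be an $I$-local module. Each $C^i$ is a summand of some $H_b$, and $\eta^i$ extends by zero to an element of $I(b,b)$. Therefore the null-homotopic map $1-\eta$ induces an automorphism of the complex $\Hom(C,M)$, which must then be acyclic. It follows that $\Hom(K,qM[n])=0$ for all $n$ and all compact $K$. By (a), we get $qM=0$.
\end{proof}

\begin{rem}
For a ring $R$, the $I$-local modules are the modules over the universal localization of $R$ at the matrices in $1+\mathcal M_n(I)$, $n\geq1$. So (b) says that this localization is $R/I$, a left-right symmetric condition. It fails whenever $I$ is nonzero and contained in the Jacobson radical, which is the mechanism of Keller's counterexample to the Telescope Conjecture \cite{Ke}.
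\end{rem}

\begin{thm}\label{thm.derived}
If $I=I_r$ or $I=I_\ell$, then $\D(\G_I)$ is compactly generated. If $I=I_r$, then the standard t-structure of $\D(\G_I)$ is generated by the compact objects $qC_\eta$.
\end{thm}
\begin{proof}
Let $M$ be a module on which every $1-\eta$ acts injectively, and let $\beta\colon b\to c$ be right fixed by $\eta$. For $m\in M(c)$ we have $(m\beta)(1-\eta)=0$, so $m\beta=0$. Thus $MI_r=0$. Next, let every $1-\eta$ act surjectively on $M$, and let $\gamma\colon a\to b$ be left fixed by $\eta$. Any $m\in M(b)$ has the form $m'(1-\eta)$, so $m\gamma=0$. Thus $MI_\ell=0$. The first assertion now follows from Theorem~\ref{thm.criterion}.

Suppose that $I=I_r$. The objects $qC_\eta$ lie in $\D^{\leq0}(\G_I)$. Let $M\in\D(\A)$ satisfy $\Hom(qC_\eta,qM[n])=0$ for all $\eta$ and all $n\leq0$. By Lemma~\ref{lem.compact} and \eqref{eq.les}, every $1-\eta$ acts injectively on $H^n(M)$ for $n\leq0$. By the first paragraph, these modules lie in $\T_I$, so $qM\in\D^{>0}(\G_I)$. Hence $\D^{>0}(\G_I)$ is the right orthogonal of the $qC_\eta[m]$, $m\geq0$.
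\end{proof}

\begin{proof}[Proof of Theorem~B\,\textup{(i)}]
Write $\G\cong\G_I$. Then $I=I_r$ by Theorem~\ref{thm.duality}, and $\G^\vee\cong\G_{I^\op}$ with $I^\op=(I^\op)_\ell$. Apply Theorem~\ref{thm.derived} to both ideals.
\end{proof}

\subsection{Exactness of products cannot be weakened}
Let $k$ be a field. We define a $k$-linear category $\B$ with objects $0,1,2,\dots$ as follows. For $m>n$, let $\B(m,n)$ be the space of all functions $\{0,\dots,n\}\to k$. Let $\B(n,n)$ be the space of constant functions on $\{0,\dots,n\}$, and put $\B(m,n)=0$ for $m<n$. The composite of $g\in\B(l,m)$ and $f\in\B(m,n)$ is the pointwise product of $f$ with the restriction of $g$. For $s\leq n<m$, we write $e_s\in\B(m,n)$ for the characteristic function of $s$.

The following proves Theorem~B\,(ii).

\begin{prop}\label{prop.sharp}
Let $\G$ be the category of right $\B$-modules that are unions of submodules of finite total dimension. Then $\G$ is a nonzero locally finite Grothendieck category, $R^i\prod=0$ in $\G$ for $i\geq2$, and $\D(\G)$ has no nonzero compact object.
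\end{prop}
\begin{proof}
\emph{Step 1: $\G$ is the kernel of a localization.} For $s\geq0$, let $\Phi_s(M)$ be the direct limit of the spaces $M(m)$, $m\geq s$, along the morphisms $e_s\in\B(m+1,m)$. The functor
\[
\Phi=(\Phi_s)_s\colon\rMod\B\longrightarrow\prod_{s\geq0}\rMod k
\]
is exact and preserves colimits. We have $\Phi_s(H_n)=k$ for $s\leq n$, and $\Phi_s(H_n)=0$ for $s>n$. So the right adjoint $\Psi$ of $\Phi$ is given by $\Psi(V)(n)=\bigoplus_{s\leq n}V_s$. It is exact and preserves coproducts, and the counit $\Phi\Psi\to1$ is an isomorphism. Thus $\Phi$ is a Gabriel quotient functor.

The $e_s$ span $\B(m,n)$ for $m>n$. Hence $\Phi M=0$ if, and only if, each $x\in M(n)$ satisfies $x\B(m,n)=0$ for $m\gg0$. This says exactly that $M\in\G$. So $\G$ is a hereditary torsion class, and it is clearly locally finite and nonzero. Let $\Gamma\colon\rMod\B\to\G$ be the torsion functor.

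\smallskip\noindent\emph{Step 2: injectives.} The module $H_n$ has a submodule of codimension one which is a direct sum of $n+1$ modules $L_s$, where $L_s(m)=ke_s$ for $m>n$. Every nonzero submodule of $L_s$ has finite codimension. Thus $H_n$ is noetherian, and coproducts of injective $\B$-modules are injective.

The simple objects of $\G$ are the one-dimensional modules concentrated at one object $n$. The injective envelope of such a module is $m\mapsto\Hom_k(\B(n,m),k)$, which has finite total dimension. Objects of $\G$ have essential socle, so $\G$ is closed under injective envelopes. Consequently, an injective $\B$-module $E$ is the direct sum of $\Gamma E$ and a torsionfree injective module, and the latter is isomorphic to $\Psi\Phi E$. We obtain a natural exact sequence
\begin{equation}\label{eq.gamma}
0\longrightarrow\Gamma E\longrightarrow E\longrightarrow\Psi\Phi E\longrightarrow0.
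\end{equation}

\smallskip\noindent\emph{Step 3: products.} Applying \eqref{eq.gamma} to an injective resolution, and using that $\Psi\Phi$ is exact, we see that $R^i\Gamma=0$ for $i\geq2$. Injective resolutions in $\G$ are injective resolutions in $\rMod\B$, and products in $\G$ are obtained by applying $\Gamma$ to products of modules. So the $i$-th derived product of a family $(M_\lambda)$ in $\G$ is $R^i\Gamma(\prod M_\lambda)$, which vanishes for $i\geq2$.

\smallskip\noindent\emph{Step 4: compact objects.} The functor $\iota\colon\D(\G)\to\D(\B)$ reflects isomorphisms, preserves coproducts, and has right adjoint $\mathbf R\Gamma$. Applying \eqref{eq.gamma} to K-injective resolutions with injective terms gives natural triangles
\[
\iota\mathbf R\Gamma M\longrightarrow M\longrightarrow\Psi\Phi M\longrightarrow\iota\mathbf R\Gamma M[1].
\]
As $\Psi\Phi$ preserves coproducts, so does $\mathbf R\Gamma$. Hence $\iota$ preserves compact objects.

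Let $K\in\D(\G)$ be compact. The $H_n$ have endomorphism ring $k$, so $\iota K$ is represented by a bounded complex $C$ of finite direct sums of modules $H_n$. After removing contractible summands, we may assume that all components $H_n\to H_n$ of the differential are zero. Suppose that $C\neq0$, and let $n$ be the largest index that occurs in it. Then $\Phi_n(C)$ is a nonzero complex with zero differential. But $\Phi_n$ is exact and annihilates the cohomology of $C$, a contradiction. Therefore $K=0$.
\end{proof}

\section{An affirmative answer for tensor categories}

By Corollary~\ref{cor.bijection}, the third Cuadra--Simson problem has an affirmative answer for every category that is equivalent to its dual. This explains the commutative case \cite[Theorem~6.1]{MPSV}. Self-duality also comes from tensor products. We call an object of a monoidal category \emph{rigid} if all its iterated left and right duals exist.

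\begin{thm}\label{thm.tensor}
Let $\G$ be a Grothendieck category with a monoidal structure whose tensor product preserves colimits in each variable. Suppose that the unit is finitely presented and that the rigid objects generate $\G$. Then the following assertions are equivalent:
\begin{enumerate}[(a)]
\item $\G$ has enough flat objects;
\item $\G$ has exact products;
\item $\G$ has enough projectives.
\end{enumerate}
\end{thm}
\begin{proof}
Rigid objects are finitely presented, because the unit is. So $\G$ is locally finitely presented, and ``(a)$\Leftrightarrow$(b)'' is Proposition~\ref{prop.known}\,(v). The implication ``(c)$\Rightarrow$(b)'' is clear.

Assume (b), and let $\A$ be a skeleton of the category of rigid objects. By the Gabriel--Popescu--Mitchell theorem, the restricted Yoneda functor $\mathbf y\colon\G\to\rMod\A$ has an exact left adjoint, which identifies $\G$ with $(\rMod\A)/\T$ for a hereditary torsion class $\T$. By \cite[Proposition~2.3]{MPSV}, the class $\T$ consists of the modules $\coker\mathbf y(p)$, with $p$ an epimorphism in $\G$. It is closed under products by (b). Hence $\T=\T_I$, where $I$ is the idempotent ideal of morphisms that act as zero on $\T$ \cite[Proposition~4.1]{MPSV}. Explicitly, $f\colon a\to b$ lies in $I$ if, and only if,
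\begin{equation}\label{eq.lift}
\text{$gf$ factors through $p$, for all $g\colon b\to Y'$ and all epimorphisms $p\colon Y\to Y'$.}
\end{equation}

A functor whose right adjoint preserves epimorphisms preserves property \eqref{eq.lift}. For rigid $c$, the functors $c\otimes-$ and $-\otimes c$ have exact right adjoints, given by tensoring with the duals of $c$. So $I$ is stable under tensoring with rigid objects on either side.

The left dual $f^*\colon b^*\to a^*$ of $f$ is a composite in which $1_{b^*}\otimes f\otimes1_{a^*}$ occurs, so $f\in I$ implies $f^*\in I$. The same holds for right duals. Therefore $(-)^*\colon\A^\op\to\A$ is an equivalence that carries $I^\op$ onto $I$, and it interchanges right fixed and left fixed morphisms. Since $I=I_r$ by Theorem~\ref{thm.duality}, we get $I=I_\ell$. Now (c) follows from Propositions~\ref{prop.trace} and~\ref{prop.known}\,(iii).
\end{proof}

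No braiding and no chain condition is needed. The theorem applies, for instance, to the comodules over any Adams Hopf algebroid, a category that is generated by its dualizable objects \cite{Ho}.

\section{Consequences for the Telescope Conjecture}

Let $\D$ be a compactly generated triangulated category, and let $\A$ be a skeleton of $\D^c$. A \emph{torsion pair} $\mathbf t=(\X,\Y)$ in $\D$ consists of subcategories with $\Y=\X^\perp$ and $\X={}^\perp\Y$, such that each $M\in\D$ fits into a triangle $X\to M\to Y\to X[1]$ with $X\in\X$ and $Y\in\Y$. It is \emph{compactly generated} if $\Y$ is the right orthogonal of a set of compact objects. Put
\[
I_{\mathbf t}=\{\alpha\in\A\mid\Hom(\alpha,Y)=0\text{ for all }Y\in\Y\}.
\]
The co-aisle $\Y$ is \emph{definable} if it contains every object $M$ with $\Hom(\alpha,M)=0$ for all $\alpha\in I_{\mathbf t}$.

For t-structures with definable co-aisle, compact generation is equivalent to local finite presentability of $\G_{I_{\mathbf t}}$ \cite[Theorem~8.4]{MPSV}. When $\Y$ is closed under the opposite shift, it is the dual property that yields compact generation.

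\begin{prop}\label{prop.cot}
Let $\mathbf t$ be a torsion pair with definable co-aisle such that $\Y[1]\subseteq\Y$. If $I_{\mathbf t}$ is the trace of a projective right $\A$-module, then $\mathbf t$ is compactly generated.
\end{prop}
\begin{proof}
Let $\eta\in I_{\mathbf t}(b,b)$, and form a triangle $w\to b\xrightarrow{1-\eta}b\to w[1]$. For $Y\in\Y$, the morphism $1-\eta$ induces the identity on both $\Hom(b,Y)$ and $\Hom(b,Y[1])$. Hence $\Hom(w,Y)=0$, that is, $w\in\X\cap\D^c$. Every morphism that is left fixed by $\eta$ factors through $w$. By Proposition~\ref{prop.trace}, every morphism of $I_{\mathbf t}$ therefore factors through an object of $\X\cap\D^c$. Since $\Y$ is definable, we get $\Y=(\X\cap\D^c)^\perp$.
\end{proof}

\begin{cor}
For a smashing semiorthogonal decomposition $\mathbf t$ of $\D$, the following assertions are equivalent:
\begin{enumerate}[(a)]
\item $\mathbf t$ is compactly generated;
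\item $\G_{I_{\mathbf t}}$ is locally finitely generated;
\item $\G_{I_{\mathbf t}}$ has enough projectives.
\end{enumerate}
\end{cor}
\begin{proof}
By \cite{Kr00}, the co-aisle is definable, $I_{\mathbf t}$ is idempotent, and (a) holds exactly when $I_{\mathbf t}$ is generated by identity morphisms. Identity morphisms in $I_{\mathbf t}$ are left fixed, so (a) implies (c). The converse follows from Proposition~\ref{prop.cot}. The equivalence of (a) and (b) is \cite[Theorem~8.4]{MPSV} combined with Theorem~\ref{thm.duality}.
\end{proof}

Without a condition on shifts, not even both properties together suffice. This settles the case left open in \cite[Remark~8.2]{MPSV}. The ideal that we use is a classical source of infinitely generated projective modules (see \cite{W,LPS}).

\begin{thm}\label{thm.torsionpair}
Let $G$ be a nontrivial finite perfect group, and let $R=\Z G$. There is a torsion pair $\mathbf t$ in $\D(R)$ with definable co-aisle that is not compactly generated, although $I_{\mathbf t}$ is idempotent and $\G_{I_{\mathbf t}}$ is locally finitely presented with enough projectives.
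\end{thm}
\begin{proof}
Let $I$ be the augmentation ideal of $R$. It is nonzero, and it is idempotent because $I/I^2\cong G/[G,G]$. If $\beta$ is a row of generators of $I$ as a right ideal, then $I=I^2$ gives $\beta=\beta\eta$ for a matrix $\eta$ over $I$. Hence $I=I_r$, and symmetrically $I=I_\ell$. By Proposition~\ref{prop.trace}, there is a projective right module $P\neq0$ with trace $I$. Put
\[
\X=\Add(P),\qquad \Y=P^\perp=\{M\in\D(R)\mid H^0(M)I=0\},
\]
where $\Add(P)$ consists of the summands of coproducts of copies of $P$, placed in degree zero.

For $M\in\D(R)$, the canonical morphism $P^{(\Hom(P,M))}\to M$ has its cone in $\Y$, since $\Hom(P,X[1])=0$ for all $X\in\X$. It follows that $\mathbf t=(\X,\Y)$ is a torsion pair. The matrices over $I$, viewed as morphisms between free modules of finite rank, lie in $I_{\mathbf t}$ and define $\Y$. So $\Y$ is definable.

We claim that these matrices generate $I_{\mathbf t}$. Let $\alpha\colon C\to C'$ be in $I_{\mathbf t}$. Using the triangle of $C'$ with respect to $\mathbf t$, we see that $\alpha$ factors through some $P'\in\Add(P)$. As $C$ is compact and $P'$ is a summand of a free module, the morphism $C\to P'$ factors through some $R^n\to P'$. Since $P'=P'I$, the latter factors through a matrix $R^n\to R^m$ over $I$. This proves the claim.

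It follows that $I_{\mathbf t}$ is idempotent and is generated by right fixed morphisms, as well as by left fixed ones. By Theorem~\ref{thm.duality} and Propositions~\ref{prop.trace} and~\ref{prop.known}\,(iii), the category $\G_{I_{\mathbf t}}$ is locally finitely presented and has enough projectives.

Finally, a compact object of $\X$ is a finitely generated projective module $P'$ with $P'=P'I$. By Swan's theorem \cite{Sw}, $P'\otimes\mathbb Q$ is a free $\mathbb QG$-module, so $P'/P'I=0$ forces $P'=0$. Thus $\X$ is nonzero and contains no nonzero compact object, and $\mathbf t$ is not compactly generated.
\end{proof}

\end{document}
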